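\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\Neff}{N_{\rm eff}}

\begin{document}

\title{Large lepton number without fine tuning from tau-loop refraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analytically solve the three-flavor evolution of a large non-zero lepton number in the presence of the refraction by virtual tau leptons. For inverted mass ordering, more than 93\% of a pure $\nu_\tau$ asymmetry ends in $\nu_3$ and at most 8.5\% reaches $\nu_e$, along a solution that is linearly stable against spatial perturbations. Big Bang Nucleosynthesis (BBN) then allows four times the flavor-universal lepton number with no tuning, and about fourteen times if small, equal $\nu_e$ and $\nu_\mu$ asymmetries are added.
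\end{abstract}

\maketitle

\section{Introduction}

The baryon asymmetry of the Universe is tiny and well measured, but the lepton asymmetry could be eight orders of magnitude larger, because neutrinos can hold it without carrying electric charge. Such an asymmetry could produce sterile neutrino dark matter \cite{Shi} or change the course of the QCD epoch \cite{Vovchenko}. We measure it by $L_\alpha=(n_\alpha-n_{\bar\alpha})/T^3$ and $L=\sum_\alpha L_\alpha$, where $T$ is the neutrino temperature. A thermal spectrum with degeneracy parameter $\xi_\alpha$ has $6L_\alpha=\xi_\alpha+\xi_\alpha^3/\pi^2$.

Two observations limit these numbers. The helium abundance \cite{Aver} restricts the electron flavor during BBN,
\begin{align}
&0.2432\le Y_P\le0.2484\nonumber\\
&\qquad\Rightarrow\ -0.006\lesssim 6L_e\lesssim0.016, \label{Ydata}
\end{align}
and the Cosmic Microwave Background (CMB) restricts the energy density of all flavors,
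\beq\label{Ndata}
\Neff\le3.29\ \Rightarrow\ \Delta\Neff\le0.246 .
\eeq
These are the limits on $Y_P$ and $\Neff$ adopted in Ref.~\cite{Ovch}. If oscillations equalize the flavors \cite{Dolgov,Wong,ABB}, \eq{Ydata} gives $L\lesssim0.008$.

Equalization can be incomplete \cite{Pastor}. Barenboim, Kinney and Park \cite{BKP} found numerically that, for $L\neq0$, a small $L_e$ can coexist with large $L_{\mu,\tau}$ at late times. The price is a fine tuning among initial asymmetries of order one, such as $(\xi_e,\xi_\mu,\xi_\tau)=(-1.0,1.6,0.3)$. Later studies used complete collision terms \cite{FP22,FP24,Domcke1}, and a scan over all flavor directions gave $-0.12\,(-0.10)\le L\le0.13\,(0.12)$ for normal (inverted) ordering with earlier data \cite{Domcke2}.

However, all of these calculations lack two effects that have since been found to be dominant. The net density of residual muons locks the flavors down to about $5\MeV$ whenever $\xi_\mu\ne\xi_e$ \cite{Tran,FP26}. Between about $6$ and $2\MeV$, as Ovchynnikov showed \cite{Ovch}, the evolution is controlled by the tau-loop correction to neutrino self-refraction \cite{Botella,Mirizzi}. The corrected evolution has been studied numerically for $L=0$, where it changes the allowed regions and can be unstable against spatial perturbations \cite{Ovch}. The case $L\ne0$ was left open \cite{Tran,FP26}. Among the published solutions with $L\neq0$, the only ones that we know to be unaffected are the flavor-universal ones, with $L\lesssim0.008$.

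In this letter, we solve the corrected evolution in closed form for a two-parameter family of initial conditions with $L\ne0$. We show that, for inverted ordering, the tau loop protects a $\nu_\tau$ asymmetry until collisions are nearly over and then delivers it to $\nu_3$. This removes the need for a fine tuning, and it allows $L\ge0.11$ within Eqs.~(\ref{Ydata}) and (\ref{Ndata}).

\section{Which refraction dominates?}

We use rounded oscillation parameters \cite{NuFit},
\begin{gather}
\Delta m^2_{21}=7.5\times10^{-5}\eV^2,\nonumber\\
|\Delta m^2_{32}|=2.5\times10^{-3}\eV^2,\label{par}\\
s_{12}^2=0.31,\quad s_{13}^2=0.022,\quad 0.43\le s_{23}^2\le0.58,\nonumber
\end{gather}
where $s_{ij}=\sin\theta_{ij}$. The CP phase of the mixing matrix $U$ is arbitrary. The density matrices of a mode of momentum $p$ obey \cite{Sigl}
\begin{align}
i\dot\rho_p&=[\Omega_p+\sqrt2G_FA+V,\rho_p]+iC_p,\label{qke}\\
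i\dot{\bar\rho}_p&=[-\Omega_p+\sqrt2G_FA+V,\bar\rho_p]+i\bar C_p .\label{qkebar}
\end{align}
Here $A=\int_p(\rho_p-\bar\rho_p)$, with $\int_p=\int d^3p/(2\pi)^3$, and $\Omega_p$ is $M^2/2p$ plus the thermal potential of the charged leptons. The potential $V$ contains the net charged-lepton densities and the tau loop \cite{Mirizzi,Ovch},
\beq\label{Vtau}
V_\tau=-\frac{G_F^2m_\tau^2}{\pi^2}\Big[\{P_\tau,A\}+({\rm tr}A-A_{\tau\tau})P_\tau\Big],
\eeq
where $P_\alpha$ projects on the flavor $\alpha$.

The term $\sqrt2G_FA$ is by far the largest. It synchronizes the modes, so that all $\rho_p$ and $\bar\rho_p$ commute with $A$ \cite{PRS,FP22}, but it drops out of the equation for $A$ itself:
\begin{align}
i(\partial_t+3H)A={}&\int_p[\Omega_p,\rho_p+\bar\rho_p]+[V,A]\nonumber\\
&-iD\,[P_e,[P_e,A]] .\label{eomA}
\end{align}
Once muons are rare, collisions distinguish only $\nu_e$, so they damp only $A_{e\mu}$ and $A_{e\tau}$. For thermal spectra the rate is $D\simeq1.3\,G_F^2T^5$ \cite{Ovch,Domcke1}. With the standard Hubble rate $H$, this gives
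\beq\label{TD}
D/H=(T/T_D)^3,\qquad T_D=1.36\MeV .
\eeq
The electron mass and the extra energy density both lower this ratio. The tau loop, on the other hand, exceeds the atmospheric mass term down to \cite{Ovch}
\beq\label{Tstar}
T_*=\left(\frac{9|\Delta m^2_{32}|}{2G_F^2m_\tau^2}\right)^{1/4}=2.26\MeV .
\eeq

These two temperatures suggest where a lepton number can be hidden. An asymmetry in a state with electron content $s_{13}^2$ is passed to $\nu_e$ at a rate $2s_{13}^2D$. Without the loop, this mixing opens near $5\MeV$, where $D/H\simeq50$ and the transfer is efficient. With the loop, the mixing of $\nu_\tau$ opens only near $T_*$, where $D/H$ is ten times smaller. It remains to find which mass eigenstate $\nu_\tau$ turns into, whether the nonlinear evolution is smooth and stable, and how much leaks out on the way. We answer these questions in the next section.

\section{Results of three-flavor analytic integration}

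We start at $10\MeV$, before any appreciable conversion \cite{Tran}, with thermal spectra and
\beq\label{init}
(\xi_e,\xi_\mu,\xi_\tau)=(\xi_0,\xi_0,\xi_\tau).
\eeq
The corresponding initial asymmetries are called $L_0$ and $L_{\tau,0}$, and we require
\beq\label{r}
0<r<2,\qquad r\equiv\frac{L_{\tau,0}-L_0}{L_{\tau,0}+L_0}.
\eeq
A pure $\nu_\tau$ asymmetry has $r=1$, and all our applications have $r$ close to $1$. The case $L=0$ has $r=3$ and lies outside this range. We first keep only the mass term and $V_\tau$ in \eq{eomA}. Collisions are then added to first order, and the remaining terms are shown to be small.

Since two eigenvalues coincide, the synchronized state is described by one unit vector $n$ in flavor space:
\beq
\rho_p=f_p(\xi_0)+[f_p(\xi_\tau)-f_p(\xi_0)]\,N,\quad N=nn^\dagger .
\eeq
Here $f_p(\xi)=(e^{p/T-\xi}+1)^{-1}$, and $\bar\rho_p$ follows from $\xi\to-\xi$. Hence $A=L_0T^3+aN$, and $\int_p(\rho_p+\bar\rho_p)/2p$ equals $bN$ up to a multiple of the identity, where
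\beq
a=(L_{\tau,0}-L_0)T^3,\qquad b=\frac{(\xi_\tau^2-\xi_0^2)T^2}{8\pi^2}>0 .
\eeq
Let $x=|n_\tau|^2$. Because $[\{P_\tau,N\},N]=[P_\tau,N]$, the bracket in \eq{Vtau} acts on $N$ in the same way as $(4L_0T^3+2a-ax)P_\tau$. Therefore, up to an overall phase, \eq{eomA} becomes
\beq\label{nls}
i\dot n=\omega\,(M^2-\lambda P_\tau)\,n,\qquad \lambda=\Lambda\,(2-rx),
\eeq
with $\omega=b/a$ and
\beq\label{Lambda}
\Lambda=\beta\,|\Delta m^2_{32}|\frac{T^4}{T_*^4},\qquad
\beta=\frac{36(L_{\tau,0}^2-L_0^2)}{\xi_\tau^2-\xi_0^2}\ge1 .
\eeq
All momenta are included, and no expansion in $\xi$ has been made. Note that $\lambda>0$ for either sign of $\xi_\tau$.

We can check \eq{nls} against earlier results. For small degeneracies $\omega=3(\xi_\tau+\xi_0)/4\pi^2T$, which shows the known blocking of equal and opposite asymmetries \cite{Dolgov,FP22}. For $r=3$ and $x=1$, the shift of the $\nu_\tau$ level is $-\omega\lambda=-G_F^2m_\tau^2A_{ee}/\pi^2$, as found in Ref.~\cite{Ovch}.

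Our first new result is the adiabatic solution of \eq{nls}. Adiabatic synchronized conversion is familiar at tree level \cite{Wong,ABB}, but here the potential depends on the state, so a branch of eigenvectors could end abruptly. Let $m_0$ be the lightest mass, $d_i=m_i^2-m_0^2$, and
\beq
S_k(u)=\sum_i\frac{|U_{\tau i}|^2}{(d_i+u)^k},\qquad u>0 .
\eeq
By direct substitution, the unit vector
\beq\label{sol}
n_\alpha=\frac1{\sqrt{S_2}}\sum_i\frac{U_{\alpha i}U^*_{\tau i}}{d_i+u}
\eeq
is an eigenvector of $M^2-\lambda P_\tau$, with eigenvalue $m_0^2-u$, when
\beq\label{param}
\lambda=\frac1{S_1},\qquad x=\frac{S_1^2}{S_2},\qquad \Lambda=\frac{\lambda}{2-rx}.
\eeq
We have $d\lambda/du=S_2/S_1^2>0$. Also, $dx/du=2S_1(S_1S_3-S_2^2)/S_2^2\ge0$ by the Cauchy--Schwarz inequality. For $0<r<2$, then, $\Lambda$ increases strictly from $0$ to $\infty$ with $u$, and each temperature corresponds to exactly one $u$. As the Universe cools, \eq{sol} runs smoothly from $\nu_\tau$ at $u=\infty$ to the \textit{lightest} mass eigenstate at $u=0$.

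For inverted ordering this state is $\nu_3$, and $d_2=|\Delta m^2_{32}|$. Let $t=|U_{\tau3}|^2$. Since $P_\tau$ has rank one, the other two eigenvalues are at least $m_0^2$. They are also at least $m_0^2+d_1-\lambda$, and $\lambda\le u/t$. Their distances from the level of $n$ thus satisfy
\beq\label{gap}
\Delta_j\ge\max\left(u,\ d_1-\frac{1-t}{t}\,u\right)\ge t\,d_1,\quad j=1,2 .
\eeq

To test stability, we add a perturbation $\sum_j\phi_jn^{(j)}$ to $n$, where $n^{(j)}$ are the other two eigenvectors. The phases are chosen to make all $\tau$ components real. If the perturbation depends on position, it also depends on the neutrino velocity $\mathbf v$. Streaming and tree-level self-refraction give
\beq
i(\partial_t+\mathbf v\!\cdot\!\nabla)\phi_{\mathbf v}
=\mu\left[\langle(1-\mathbf v\!\cdot\!\mathbf v')\phi_{\mathbf v'}\rangle-\phi_{\mathbf v}\right],
\eeq
where $\mu=\sqrt2G_Fa$ and the average is over $\mathbf v'$. For a wave number $k\ll|\mu|$, the slow solution is $\phi_{\mathbf v}=\phi\,(1+3\,\mathbf k\cdot\mathbf v/4\mu)$, and the angular average gives $i\dot\phi=k^2\phi/4\mu$. Adding this term to the linearized \eq{nls}, we obtain
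\beq
i\dot\phi_j=\omega\Big[E_j\phi_j+g_j\sum_lg_l\,{\rm Re}\,\phi_l\Big],
\eeq
with
\beq
E_j=\Delta_j+\frac{k^2}{4\sqrt2G_Fb},\qquad g_j=\sqrt{2r\Lambda x}\;n^{(j)}_\tau .
\eeq
In terms of $q={\rm Re}\,\phi$ and $E={\rm diag}(E_1,E_2)$, this reads
\beq\label{bog}
\ddot q=-\omega^2E\,(E+gg^T)\,q .
\eeq
On our branch $E$ is positive for every $k$, and the matrix in \eq{bog} is similar to $E^2+E^{1/2}gg^TE^{1/2}\ge E^2$. All frequencies are therefore real and at least $|\omega|td_1$. The spatial instability found in Ref.~\cite{Ovch} is absent here. For $k\gtrsim|\mu|$ the mass and loop terms are negligible, and the spectra lack the crossing that an instability would require \cite{Dasgupta}.

The same bound controls adiabaticity. The ratio of $H$ to the lowest frequency peaks near $T_*$, where it is at most about $10^{-4}/|\xi_\tau|$. The gas follows \eq{sol} to this accuracy.

We now turn to the electron content $w=|n_e|^2$. Using the unitarity of $U$ to eliminate the term $i=1$ in \eq{sol}, we find
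\beq\label{w}
w=s_{13}^2\,\frac{t}{u^2S_2}\left(\frac{d_1}{d_1+u}\right)^2|1-\zeta y|^2,
\eeq
where
\beq
y=\frac{u}{d_2+u},\qquad
\zeta=\frac{\Delta m_{21}^2}{d_1}\,\frac{U_{e2}U^*_{\tau2}}{U_{e3}U^*_{\tau3}} .
\eeq
For any CP phase, \eq{par} gives
\beq\label{zeta}
|\zeta|\le\frac{\Delta m^2_{21}}{d_1}\,s_{12}\left(\frac{\cos\theta_{12}\tan\theta_{23}}{s_{13}}+s_{12}\right)<\frac18 .
\eeq
The factor $u^2S_2$ increases with $u$. The logarithmic derivative of $|1-\zeta y|/(d_1+u)$ is at most $(1/7-1)/(d_1+u)$, which is negative. Hence $w$ decreases with $u$, and $w\le s_{13}^2$ at all temperatures.

To include collisions, we write $A=L_0T^3+a\sigma$, with ${\rm tr}\,\sigma=1$. The coherent terms in \eq{eomA} do not change the eigenvalues $\sigma_j$ of $\sigma$. If the corresponding eigenvectors have electron contents $w_j$, the damping term gives
\beq\label{pauli}
\dot\sigma_j=-2Dw_j(\sigma_j-\sigma_{ee}),\qquad \sigma_{ee}=\sum_jw_j\sigma_j .
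\eeq
The smallest eigenvalue cannot decrease, so $\sigma\ge0$. The eigenvalue $\sigma_n$ that belongs to $n$ starts at $1$ and obeys $\dot\sigma_n\ge-2Dw\sigma_n$. With \eq{TD}, this yields
\beq\label{leak}
\sigma_n\ge e^{-\ell},\qquad \ell=\frac{2}{3T_D^3}\int_0^\infty w\,d(T^3).
\eeq
Moreover, $\sigma_{ee}\le w\sigma_n+(1-w)(1-\sigma_n)$, however the leaked part oscillates afterwards. The leak changes the coefficients of \eq{nls} by relative terms of order $\ell$, so at leading order we may insert \eq{w} in \eq{leak}.

This integral can be bounded by hand. Equations~(\ref{Lambda}) and (\ref{param}) give $T^4\le T_*^4\lambda/[(2-r)\beta d_2]$. Since $w$ is decreasing and falls as $u^{-2}$, we can integrate by parts, apply this inequality, and integrate back:
\beq\label{step1}
\int w\,d(T^3)\le\frac{T_*^3}{[(2-r)\beta d_2]^{3/4}}\int w\,d(\lambda^{3/4}).
\eeq
Here $d(\lambda^{3/4})=\frac34S_2S_1^{-7/4}du$. We use
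\beq
\frac{d_1}{d_1+u}\le1-y,\qquad uS_1\ge t+(1-t)y,
\eeq
together with $u=d_2y/(1-y)$, and change to the variable $z=y/[t+(1-t)y]$. The result is
\begin{align}
\int w\,d(\lambda^{3/4})&\le s_{13}^2d_2^{3/4}\!\int_0^1(1-y)^{1/4}|1-\zeta y|^2\,d(z^{3/4})\nonumber\\
&\le s_{13}^2d_2^{3/4}.
\end{align}
The last step holds because the integrand is at most $e^{-y/4+2|\zeta|y}$, which does not exceed $1$ by \eq{zeta}. Collecting the factors, we arrive at
\beq\label{ell}
\ell\le\frac{2s_{13}^2\,(T_*/T_D)^3}{3\,[(2-r)\beta]^{3/4}}\le\frac{0.068}{[(2-r)\beta]^{3/4}} .
\eeq
Throughout the evolution, the electron asymmetry then satisfies
\begin{gather}
0\le\frac{L_e-L_0}{L_{\tau,0}-L_0}\le\eta,\label{main}\\
\eta=s_{13}^2+(1-2s_{13}^2)(1-e^{-\ell}).\nonumber
\end{gather}

For a pure $\nu_\tau$ asymmetry, more than $93\%$ ends in $\nu_3$ and $\eta<0.085$, to be compared with $1/3$ for flavor equalization. For $L_0=-L_{\tau,0}/9$ we have $r=5/4$ and $\eta<1/10$, so that $L_e$ has the sign opposite to $L_{\tau,0}$. By continuity, $L_e$ at freeze-out vanishes for some $L_0$ between this value and zero, where $|L|\ge\frac79|L_{\tau,0}|$. This also holds for $\xi_\tau\simeq1.4$, that is, for the $\Delta\Neff\sim1$ considered in Ref.~\cite{BKP}, although the CMB now excludes so large a value.

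The terms left out of \eq{nls} are small for $|\xi_\tau|\gtrsim0.05$. Relative to $V_\tau$, the thermal $e^\pm$ potential is $1.6\times10^{-3}(T/{\rm MeV})^2$. This is below $1\%$ at $T_*$, and higher temperatures contribute to $\ell$ only as $T^{-5}$. Virtual muons give $m_\mu^2/m_\tau^2=0.4\%$, and the electrons that neutralize the protons give $10^{-3}/|\xi_\tau|$. Imperfect synchronization changes the slow frequencies by about $10^{-3}({\rm MeV}/T)^4/\xi_\tau^2$, which is below $2\%$ at $T_*$ and becomes sizable only when $n$ is already close to $\nu_3$.

The potential of real muons \cite{Tran,FP26} is proportional to $\xi_\mu-\xi_e$, and so it vanishes for \eq{init}. Per unit asymmetry it exceeds $V_\tau$ by a factor of $600$ at $10\MeV$ and equals it at $6\MeV$. The difference $\xi_\mu-\xi_e$ that our solution generates is of order $10^{-5}\xi_\tau$ and $10^{-4}\xi_\tau$ near these two temperatures. This potential therefore stays below about $1\%$ of $V_\tau$.

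To compare with observations, we use the linear terms of the helium fit of Ref.~\cite{Domcke2},
\beq\label{fit}
\ln\frac{Y_P}{0.2470}=-0.961\,(6L_e)+0.053\,\Delta\Neff-0.682\,\delta_T .
\eeq
It treats the $\nu_e$ spectrum as thermal, with $\delta_T$ the shift of $T_{\nu_e}/T_\gamma$. Equation~(\ref{Ydata}) requires the left side to lie in $[-0.0155,\,0.0057]$. Our $L_e$ depends on time, but raising it at any moment speeds up $n\to p$ and slows down $p\to n$. The two constant limits in \eq{main} therefore bracket $Y_P$.

We estimate the last two terms of \eq{fit} from the energy budget. In units of one neutrino species, the initial excess is
\beq
\Delta N_0=\sum_\alpha\left[\frac{30}{7}\frac{\xi_\alpha^2}{\pi^2}+\frac{15}{7}\frac{\xi_\alpha^4}{\pi^4}\right].
\eeq
A fraction $s_{13}^2$ of it reaches $\nu_e$ by mixing. The leak releases a further fraction of about $2\ell$ at most, which is below $1/6$ in the cases with $\xi_\tau>0$ that follow. A unit of released energy changes \eq{fit} by $-0.12$ if it goes to $\nu_e$, by $-0.07$ if it goes to the plasma, and not at all if it goes to the other flavors. Thus $\Delta\Neff\le\Delta N_0$, and the two terms add up to between $0.03\,\Delta N_0$ and $0.053\,\Delta N_0$.

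Consider first $L_0=0$. This needs no tuning, since it holds whenever the source of the asymmetry conserves electron and muon number. Equations~(\ref{main}) and (\ref{fit}) show that the whole interval
\beq\label{untuned}
-0.06\le\xi_\tau\le0.19
\eeq
is allowed. Its upper end is $L=0.032$, four times the flavor-universal limit.

Next take $\xi_\tau=0.73$, so that $6L_{\tau,0}=0.769$ and $\Delta N_0\simeq0.24$, within \eq{Ndata}. At $6L_0=-0.05$ we have $r=1.139$, $\beta=1.111$ and $\eta\le0.087$. Then $6L_e\le0.022$, and \eq{fit} is at least $-0.014$. At $6L_0=0.01$ it is at most $0.003$. Some $L_0$ between these two values therefore satisfies both observations, and it has
\beq\label{Lmax}
L=L_{\tau,0}+2L_0\ge0.11 .
\eeq
The same steps with $\xi_\tau=-0.73$ and $0\le6L_0\le0.09$ give an allowed solution with $L\le-0.098$. The allowed range of $6L_0$ is about $0.02$ wide, so in \eq{Lmax} this small quantity has to be chosen only to within about $20\%$. The chief uncertainties are the thermal average $D$ and the terms of order $\ell^2$. Raising $\ell$ by $20\%$ would shrink \eq{untuned} by about $12\%$ and lower \eq{Lmax} by about $4\%$. Equations~(\ref{main}), (\ref{untuned}) and (\ref{Lmax}) form the central result of this letter.

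For a direct comparison with Ref.~\cite{Domcke2}, we can use its data, $Y_P=0.245\pm0.003$ and $\Neff=2.99\pm0.17$. With $\xi_\tau=0.78$, the same argument gives $Y_P=0.245$ for some $6L_0\ge-0.061$, and $\chi^2<3.84$. This solution has $L\ge0.117$, which matches the largest value of that scan for inverted ordering. Its net density of $\nu_\mu$ plus $\nu_\tau$ today is at least about $70\,{\rm cm}^{-3}$, slightly above the sum $(35+30)\,{\rm cm}^{-3}$ of the limits quoted there.

The mechanism does not work for normal ordering. In that case \eq{sol} ends in $\nu_1$, whose electron content is $0.67$. The branch of \eq{nls} that ends in $\nu_3$ is then the highest one, with $\Delta_j<0$. The determinant of the matrix $E(E+gg^T)$ in \eq{bog} is
\beq
(E_1E_2)^2\left(1+\frac{g_1^2}{E_1}+\frac{g_2^2}{E_2}\right),
\eeq
which is negative when $k$ brings one $E_j$ just below zero. That branch therefore has a growing mode, of the kind found in Ref.~\cite{Ovch}.

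\section{Conclusions}

We have shown that, for inverted ordering, a large total lepton number is compatible with BBN once the refraction by real muons and virtual taus is taken into account. The tau loop holds a $\nu_\tau$ asymmetry in place until about $2\MeV$ and then guides it into $\nu_3$, along a solution that is smooth and linearly stable. The leakage into $\nu_e$ is bounded by Eqs.~(\ref{ell}) and (\ref{main}) for any CP phase, in the synchronized, adiabatic limit and to first order in $\ell$. The relic asymmetry is then almost entirely in one mass eigenstate, which suits the description in the mass basis advocated in Ref.~\cite{BKP2}.

Earlier solutions with large $L$ relied on cancellations among large initial asymmetries, and on a Hamiltonian that is now known to be incomplete. Here a pure $\nu_\tau$ asymmetry is allowed up to at least $L\simeq0.03$ with no adjustment. A small common asymmetry in the other two flavors raises this to $L\simeq0.11$, where the limit comes from $\Neff$. Such an asymmetry must escape conversion by sphalerons, for example by being released in late Q-ball decays \cite{Kawasaki}.

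We have not determined the largest $L$ over all initial conditions. For normal ordering we have shown only that this way of storing the asymmetry fails, and it remains open whether other configurations allow a large $L$ in that case.

\end{document}
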